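\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\K}{\mathbf K}
\newcommand{\E}{\mathbf E}

\begin{document}

\begin{center}
{\large {\bf A Short Proof of the Spectral Decay of the Time and Frequency Limiting Operator.}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.5cm

\noindent{\bf Abstract}--- The eigenvalues $\lambda_n(c)$ of the time and frequency limiting operator decay rapidly once $n$ exceeds $2c/\pi$. Bonami and Karoui proved that, in this whole range, they are given by an explicit formula involving an elliptic integral, up to powers of $n$ and $c$. We give a short and elementary proof of their theorem. The bandwidth $c$ stays fixed, and the eigenvalue is read from the growth of the Prolate Spheroidal Wave Function (PSWF) along the imaginary axis. On this axis the differential equation has neither a singular point nor a turning point, and a first order differential inequality replaces the uniform approximation of the PSWFs. The proof also gives small explicit exponents.

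\section{Introduction}

Given a bandwidth $c>0$, consider on $L^2([-1,1])$ the operators
$$
\mathcal F_c(f)(x)=\int_{-1}^1 e^{icxt}f(t)\,dt,\qquad
\mathcal Q_c(f)(x)=\int_{-1}^1\frac{\sin c(x-t)}{\pi(x-t)}\,f(t)\,dt .
$$
Let $\lambda_0(c)>\lambda_1(c)>\cdots>0$ be the eigenvalues of $\mathcal Q_c=\frac c{2\pi}\mathcal F_c^*\mathcal F_c$. The corresponding eigenfunctions $\psi_{n,c}$ are the PSWFs. We need only the following classical facts about them, see \cite{SP,ORX}. The function $\psi_{n,c}$ is entire and real on the real line. It has the parity of $n$ and exactly $n$ zeros in $(-1,1)$. For all complex $x$,
\begin{gather}
\mu_n(c)\,\psi_{n,c}(x)=\int_{-1}^1e^{icxt}\psi_{n,c}(t)\,dt,\qquad \lambda_n(c)=\frac c{2\pi}|\mu_n(c)|^2,\label{int}\\
\big((1-x^2)\psi_{n,c}'(x)\big)'+\big(\chi_n(c)-c^2x^2\big)\psi_{n,c}(x)=0.\label{ode}
\end{gather}
Here $\chi_0(c)<\chi_1(c)<\cdots$ are the eigenvalues of the Sturm-Liouville problem \eqref{ode} on $(-1,1)$. By the min-max principle, $\chi_n(c)$ is a continuous and non decreasing function of $c\geq0$, with $\chi_n(0)=n(n+1)$.

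Widom \cite{Widom} found the asymptotic behavior of $\lambda_n(c)$ for fixed $c$, and Landau \cite{Landau} showed that the value $1/2$ is crossed near $n=2c/\pi$. Bonami and Karoui \cite{BK} gave one formula that covers all $n\geq 2c/\pi$. To state it, recall the complete elliptic integrals
$$
\K(k)=\int_0^{\pi/2}\frac{d\theta}{\sqrt{1-k^2\sin^2\theta}},\qquad
\E(k)=\int_0^{\pi/2}\sqrt{1-k^2\sin^2\theta}\,d\theta ,
$$
and let $\Phi:[0,1]\to[0,1]$ be the inverse of $k\mapsto k/\E(k)$. Their approximation is
\begin{equation}\label{tilde}
\widetilde{\lambda_n}(c)=\frac12\exp\left(-\frac{\pi^2(n+\frac12)}2\int_{\Phi\left(\frac{2c}{\pi(n+\frac12)}\right)}^1\frac{dt}{t\,\E(t)^2}\right).
\end{equation}
We prove their main theorem in the following explicit form.

\begin{theorem}\label{main}
For $n\geq1$ and $0<c\leq\frac{\pi n}2$, we have
\begin{equation}\label{explicit}
\frac{c^2}{10^5\,(n+1)^8}\leq\frac{\widetilde{\lambda_n}(c)}{\lambda_n(c)}\leq\frac{10^5\,(n+1)^8}{c^2}.
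\end{equation}
In particular, for $n\geq3$ and $0<c\leq\frac{\pi n}2$,
\begin{equation}\label{BKform}
\delta_1^{-1}n^{-\delta_2}\left(\frac c{c+1}\right)^{\delta_3}\leq\frac{\widetilde{\lambda_n}(c)}{\lambda_n(c)}\leq\delta_1n^{\delta_2}\left(\frac c{c+1}\right)^{-\delta_3}
\end{equation}
with $\delta_1=10^6$, $\delta_2=8$ and $\delta_3=2$.
\end{theorem}

The proof of \eqref{BKform} in \cite{BK} integrates Fuchs's formula \cite{Fuchs} for $\partial_c\ln\lambda_n(c)$, starting from the point located by Landau. This requires the value at $1$ of the $L^2$-normalized PSWF with a small relative error. That value is obtained in \cite{BK2} from a uniform approximation by Bessel functions and Olver's error bounds. Separate arguments then deal with $c$ close to $\pi n/2$ and with small $n$. The resulting exponent $\delta_2$ is in the hundreds.

None of these tools is used here, and there is no division into cases. The idea is to put $x=-iy$, with $y>0$. Then \eqref{int} says that $\mu_n\psi_{n,c}(-iy)$ has size about $e^{cy}\psi_{n,c}(1)$ for large $y$. Equation \eqref{ode} gives the growth of the same function from its initial data at $0$. Comparing the two determines $|\mu_n|$. Polynomial losses are allowed, so crude inequalities suffice on both sides.

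Several ingredients have a history. Relating $\lambda_n(c)$ to the behavior of solutions of \eqref{ode} outside $[-1,1]$ is classical in the asymptotic theory, see \cite{Widom,Slepian,Dunster}. The exponent that we find, a multiple of $\K-\E$, appears in an approximate formula stated without proof by Rokhlin and Xiao \cite{RX}. The closest rigorous result is due to Osipov \cite{Osipov2}. He proved an upper bound with this exponent for even $n>\frac{2c}\pi+\sqrt{42}$, using the recurrence for the Legendre coefficients. The statement of Lemma \ref{chi} below is known: the lower bounds are due to Osipov \cite{Osipov1}, and the upper bound to Bonami and Karoui \cite{BK2}, who use the Liouville transformation and Sturm's theorem. We derive both sides from a single concavity property. The argument for the lower bound is in the spirit of the one-dimensional lemma of Payne and Weinberger \cite{PW}. Lemma \ref{sonin} uses Sonin's classical method \cite[Section 7.31]{Szego}, and similar estimates for PSWFs are in \cite{Osipov1,BK1}.

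The more recent works \cite{KRD,Kulikov,Azimifard} mainly concern the plunge region or the eigenvalues before it, while \cite{KDL} takes \eqref{BKform} as an input. We know of no earlier proof of \eqref{BKform} other than that of \cite{BK}.

The paper has two further sections. Section 2 contains two lemmas on the interval $[-1,1]$. In Section 3 we pass to the imaginary axis and prove Theorem \ref{main}.

From now on $n\geq1$ and $0<c\leq\pi n/2$. We write $\psi,\chi,\mu$ for $\psi_{n,c},\chi_n(c),\mu_n(c)$, and we set
$$
a=\sqrt\chi,\qquad p(x)=1-x^2,\qquad Q(x)=\chi-c^2x^2 .
$$
Thus $\chi\geq2$, and \eqref{ode} reads $(p\psi')'+Q\psi=0$.

\section{Two estimates on the interval $[-1,1]$.}

We first locate $\chi$. For $b\geq c$, let
$$
S(b)=\int_0^1\sqrt{\frac{b^2-c^2x^2}{1-x^2}}\,dx=b\,\E(c/b).
$$

\begin{lemma}\label{chi}
We have $\chi\geq c^2$ and
\begin{equation}\label{quant}
\frac{\pi n}2\leq S(a)\leq\frac{\pi(n+1)}2 .
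\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{quant} for every $c>0$ such that $\chi_n(c)\geq c^2$. Indeed, suppose that $\chi_n(c)<c^2$ for some $c\leq\pi n/2$. By continuity, $\chi_n(c_0)=c_0^2$ for some $0<c_0<c$. At this bandwidth $S(a)=c_0<\pi n/2$, which contradicts \eqref{quant}.

So assume $\chi\geq c^2$, and let $L=S(a)$. The variable $s=\int_0^x\sqrt{Q/p}$ runs over $(-L,L)$, and we denote $d/ds$ by a dot. With $g=(pQ)^{1/4}$, the equation becomes $\frac d{ds}(g^2\dot\psi)=-g^2\psi$. Hence $U=g\psi$ and $V=g\dot\psi$ satisfy
\begin{equation}\label{UV}
\ddot U+\Big(1-\frac{\ddot g}g\Big)U=0,\qquad
\ddot V+\Big(1+\frac{\ddot g}g-2\frac{\dot g^2}{g^2}\Big)V=0 .
\end{equation}
We claim that $\ddot g\leq0$. Put $r=c^2p/Q\in(0,1]$. Then
$$
\frac{g'}g=-\frac{x(1+r)}{2p},\qquad r'=-\frac{2xr(1-r)}p,\qquad \dot g=-\frac x2\cdot\frac{1+r}g .
$$
Since $r(1-r)\leq1/4$, we have for $0\leq x<1$
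$$
\Big(\ln\frac{1+r}g\Big)'=\frac xp\left(\frac{1+r}2-\frac{2r(1-r)}{1+r}\right)\geq0 .
$$
So the odd function $\dot g$ is decreasing, which proves the claim.

The coefficient of $U$ in \eqref{UV} is therefore at least $1$. By Sturm's comparison theorem, $U$ has a zero in every closed subinterval of $(-L,L)$ of length $\pi$. It has only $n$ zeros, so $2L\leq(n+1)\pi$.

The coefficient of $V$ is at most $1$. Also, $V=g\sqrt{p/Q}\,\psi'$ tends to $0$ at $\pm L$, because $p/Q\leq1/\chi$. It has finitely many zeros in $(-L,L)$, and at least $n-1$ by Rolle's theorem. They cut $(-L,L)$ into at least $n$ intervals, and we check that each has length at least $\pi$. Suppose that one of them, with midpoint $s_0$, is shorter, and that $V>0$ on it, say. Consider $V/\cos(s-s_0)$ as a function of $\tan(s-s_0)$. Its second derivative is $\cos^3(s-s_0)(\ddot V+V)\geq0$. It is then positive, convex, and tends to $0$ at both ends, which is impossible. Thus $2L\geq n\pi$.
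\end{proof}

Define $\widetilde a>c$ by
\begin{equation}\label{atilde}
\frac c{\widetilde a}=\Phi\left(\frac{2c}{\pi(n+\frac12)}\right),\qquad\mbox{that is,}\qquad S(\widetilde a)=\frac\pi2\Big(n+\frac12\Big).
\end{equation}
Since $S(b)\geq b$ and $S'(b)\geq\int_0^1(1-x^2)^{-1/2}dx=\pi/2$, Lemma \ref{chi} gives
\begin{equation}\label{close}
a\leq\frac{\pi(n+1)}2,\qquad |a-\widetilde a|\leq\frac12 .
\end{equation}

Next we compare the size of $\psi$ at $0$ and at $1$.

\begin{lemma}\label{sonin}
We have $\psi(1)\neq0$. Normalize $\psi$ by $\psi(1)=1$, and let $\rho=\big(\psi(0)^2+\psi'(0)^2/\chi\big)^{1/2}$. Then
$$
|\psi|\leq1\quad\mbox{and}\quad|\psi'|\leq\chi\quad\mbox{on }[-1,1],\qquad\qquad\frac1{4\chi}\leq\rho\leq1 .
$$
\end{lemma}

\begin{proof}
By parity we may work on $[0,1)$, where $p$ and $Q$ are positive and decreasing. Let $M$ be the maximum of $|\psi|$ on $[-1,1]$. From $p(x)\psi'(x)=\int_x^1Q\psi$ we get $|\psi'|\leq MQ\leq M\chi$. The function $H=\psi^2+p\psi'^2/Q$ satisfies
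$$
H'=-(pQ)'\,(\psi'/Q)^2\geq0,\qquad (pQH)'=(pQ)'\,\psi^2\leq0 .
$$
Moreover $H(0)=\rho^2$, and $H(x)\to\psi(1)^2$ as $x\to1$, because $p\psi'^2/Q\leq M^2pQ$. As $H$ increases, $M=|\psi(1)|$ and $\rho\leq M$. This proves everything except the lower bound for $\rho$.

As $pQH$ decreases and $Q\geq\chi p$, we have $\chi p^2\psi^2\leq pQH\leq\chi\rho^2$, that is, $\rho\geq p|\psi|$. At $x=1-\frac1{2\chi}$ we have $p\geq\frac1{2\chi}$ and, by the bound on $\psi'$, $\psi\geq\frac12$.
\end{proof}

We keep the normalization $\psi(1)=1$ in what follows.

\section{Decay of the eigenvalues $\lambda_n(c)$.}

For $b\geq c$ and $y\geq 0$, define
$$
\omega_b(y)=\sqrt{\frac{b^2+c^2y^2}{1+y^2}}\geq c,\qquad A_b(y)=\int_0^y\big(\omega_b(t)-c\big)\,dt .
$$
We will stop on the imaginary axis at the height
$$
Y=\frac{2\chi}c\geq2a\geq 2 .
$$
The proof has three steps. We show that $|\mu|$ equals $e^{-A_a(Y)}$ up to polynomial factors, then that $\widetilde{\lambda_n}(c)=\frac12e^{-2A_{\widetilde a}(\infty)}$, and finally we compare the two exponents.

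\medskip
\noindent{\bf First step: growth on the imaginary axis.}

\begin{proposition}\label{growth}
We have
$$
\frac1{4\chi}\leq|\mu|\,e^{A_a(Y)}\leq10\,aY .
$$
\end{proposition}

\begin{proof}
Write $\omega=\omega_a$, and consider for $y\geq0$ the real functions
$$
u(y)=\mu\,\psi(-iy)=\int_{-1}^1e^{cyt}\psi(t)\,dt,\qquad v=\frac{u'}\omega,\qquad R=u+v .
$$
We estimate $R(Y)$ in two ways.

First we use the integral. Put $T=cY=2\chi$. Since $|\psi|\leq1$ and $\omega\geq c$, both $|u(Y)|$ and $|v(Y)|$ are at most $e^T/T$. Lemma \ref{sonin} also gives $\psi(t)\geq1-\chi(1-t)$ on $[-1,1]$, and the right hand side is negative for $t<-1$. Hence
\begin{equation}\label{way1}
R(Y)\leq\frac{e^T}\chi,\qquad
u(Y)\geq\int_{-\infty}^1e^{Tt}\big(1-\chi(1-t)\big)\,dt=\frac{e^T}{4\chi}.
\end{equation}

Now we use \eqref{ode}, which becomes $\big((1+y^2)u'\big)'=(\chi+c^2y^2)u$. In terms of the increasing function $W(y)=\sqrt{(1+y^2)(\chi+c^2y^2)}$, this reads
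$$
u'=\omega v,\qquad (Wv)'=W\omega u .
$$
The product $Wuv$ vanishes at $0$ by parity, and its derivative is $W\omega(u^2+v^2)>0$. So $uv>0$ on $(0,\infty)$. Since $u(Y)>0$, both $u$ and $v$ are positive there. In particular $R(Y)\geq u(Y)$. Also $R(0)=|\mu|\rho$, because one of $u(0)$ and $v(0)$ is zero. Now
$$
R'=\omega R-\frac{W'}Wv\quad\mbox{and}\quad0\leq v\leq R,\qquad\mbox{so that}\qquad
\omega-\frac{W'}W\leq\frac{R'}R\leq\omega .
$$
We integrate over $[0,Y]$. As $W(0)=a$ and $\int_0^Y\omega=T+A_a(Y)$, we get
\begin{equation}\label{way2}
R(Y)\,e^{-T}\leq|\mu|\,\rho\,e^{A_a(Y)}\leq\frac{W(Y)}a\,R(Y)\,e^{-T}.
\end{equation}

By \eqref{way1}, \eqref{way2} and the bounds $\frac1{4\chi}\leq\rho\leq1$, the quantity $|\mu|e^{A_a(Y)}$ lies between $\frac1{4\chi}$ and $4W(Y)/a$. Finally, $W(Y)^2=(1+Y^2)(\chi+4\chi^2)\leq\frac{25}4\chi^2Y^2$.
\end{proof}

\medskip
\noindent{\bf Second step: computation of $A_b(\infty)$.}
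\smallskip

For $0<k<1$, let $k'=\sqrt{1-k^2}$. We use the classical formulas \cite[Sections 19.4(i) and 19.7(i)]{DLMF}
$$
\frac{d\E}{dk}=\frac{\E-\K}k,\qquad\frac{d(\K-\E)}{dk}=\frac{k\,\E}{1-k^2},
$$
and Legendre's relation $\E(k)\K(k')+\E(k')\K(k)-\K(k)\K(k')=\pi/2$.

\begin{lemma}\label{elliptic}
For $b>c$ and $k=c/b$, we have
$$
A_b(\infty)=b\,\big(\K(k')-\E(k')\big)=\frac\pi2\,S(b)\int_k^1\frac{dt}{t\,\E(t)^2}.
$$
\end{lemma}

\begin{proof}
Let $G(k)=\K(k')-\E(k')$ and $D(\theta)=\sqrt{1-k'^2\sin^2\theta}$. We substitute $y=\tan\theta$ and integrate by parts. The boundary terms vanish because $D-k=O(\cos^2\theta)$, and we find
$$
\frac{A_b(\infty)}b=\int_0^{\pi/2}\frac{D-k}{\cos^2\theta}\,d\theta=\int_0^{\pi/2}\frac{k'^2\sin^2\theta}D\,d\theta=G(k).
$$
The formulas above give $dG/dk=-\E(k')/k$, and then
$$
\frac d{dk}\,\frac{G(k)}{\E(k)}=-\frac{\E(k')\E(k)+G(k)\big(\E(k)-\K(k)\big)}{k\,\E(k)^2}=-\frac\pi{2k\,\E(k)^2}.
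$$
It remains to integrate from $k$ to $1$, using $G(1)=0$ and $S(b)=b\,\E(k)$.
\end{proof}

Taking $b=\widetilde a$ and using \eqref{atilde}, we see that \eqref{tilde} can be written as
\begin{equation}\label{closed}
\widetilde{\lambda_n}(c)=\frac12\,e^{-2A_{\widetilde a}(\infty)}.
\end{equation}

\medskip
\noindent{\bf Third step: proof of Theorem \ref{main}.}
\smallskip

By \eqref{close}, $|\omega_{\widetilde a}-\omega_a|\leq\frac12(1+y^2)^{-1/2}$. Therefore
$$
|A_{\widetilde a}(Y)-A_a(Y)|\leq\frac12\ln\big(Y+\sqrt{1+Y^2}\big)\leq\frac12\ln(3Y).
$$
Next, $\omega_b-c\leq(\omega_b^2-c^2)/(2c)\leq b^2/(2cy^2)$, so that
\begin{equation}\label{tail}
0\leq A_b(\infty)-A_b(Y)\leq\frac{b^2}{2cY}=\frac{b^2}{4\chi}.
\end{equation}
For $b=\widetilde a$ this is at most $1/2$, since $\widetilde a\leq a+\frac12\leq\sqrt2\,a$. By \eqref{int} and \eqref{closed},
$$
\frac{\lambda_n(c)}{\widetilde{\lambda_n}(c)}=\frac c\pi\,\big(|\mu|\,e^{A_a(Y)}\big)^2\,e^{2(A_{\widetilde a}(\infty)-A_a(Y))},
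$$
and we have just seen that the last factor lies between $1/(3Y)$ and $3eY$. With Proposition \ref{growth} and $Y=2\chi/c$, this gives
$$
\frac{c^2}{96\pi\chi^3}\leq\frac{\lambda_n(c)}{\widetilde{\lambda_n}(c)}\leq\frac{2400\,e}\pi\,\frac{\chi^4}{c^2}.
$$
Both $96\pi\chi^3$ and $2400e\chi^4/\pi$ are at most $2400\chi^4$. By \eqref{close}, this is at most $2400(\pi/2)^8(n+1)^8<10^5(n+1)^8$, which proves \eqref{explicit}. For $n\geq3$ we have $(n+1)^8\leq10\,n^8$. Together with $c\geq c/(c+1)$, this gives \eqref{BKform}.\qed

\bigskip
\noindent{\bf Final comments.}
\smallskip

Proposition \ref{growth}, Lemma \ref{elliptic} and \eqref{tail} with $b=a$ give a two-sided form of the Rokhlin-Xiao formula, up to polynomial factors. For $n\geq 1$ of either parity and $0<c\leq\pi n/2$,
$$
\frac1{4\chi}\leq|\mu_n(c)|\,\exp\Big(\sqrt\chi\,\big(\K(k')-\E(k')\big)\Big)\leq\frac{26\,\chi^{3/2}}c,\qquad k'=\sqrt{1-c^2/\chi}.
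$$

Lemma \ref{elliptic} also puts the integral in \eqref{tilde} in closed form. Since $\K(k')=\ln(4/k)+o(1)$ and $\E(k')\to1$ as $k\to0$, we get
$$
\frac{\pi^2}4\int_k^1\frac{dt}{t\,\E(t)^2}=\ln\frac4{ek}+o(1).
$$
This evaluates directly the constant $\ln(4/e)$, which is deduced in \cite{BK} from Widom's theorem.

The computations in \cite{BK} suggest that $\lambda_n(c)/\widetilde{\lambda_n}(c)$ stays between two absolute constants. This stronger statement is proved neither there nor here.

\end{document}
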